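\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
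\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Relaxation with many degrees of freedom]{Relaxation of quantized toral maps with many degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quantized maps of the torus $\IT^{2d}$ when Planck's constant $h=1/N$ is fixed and $d\to\infty$. Our basic map couples the degrees of freedom in pairs through one fixed unitary gate, and then permutes them.

For $N\geq4$, almost every gate and all but an exponentially small fraction of the permutations, we prove that \emph{every} initial state relaxes: in any time interval of length of order $\ln d$, it is far from local equilibrium at only a bounded number of instants. In particular, every eigenstate is close to the maximally mixed state around most sites. This is quantum unique ergodicity, or strong eigenstate thermalization, for a generic local interaction.

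We then add a noise of strength $\nu$ per site. For all $N\geq2$, an explicit criterion, generically satisfied and stable under small perturbations, implies that the relaxation time is of order $\ln(\nu^{-1})$ as soon as $\nu d$ is large. It also yields a spectral gap which stays open when $d\to\infty$ and then $\nu\to0$.
\end{abstract}

\maketitle

\section{Introduction}

The relaxation time of a conservative system is the time needed, in the presence of a weak noise, to reduce all deviations from equilibrium by a fixed factor. For volume-preserving maps of the torus and a noise of width $\ep$, two behaviors were identified in \cite{FW,FNW1}.

\emph{Logarithmic law.} Anosov maps relax in a time of order $\ln(\ep^{-1})$.

\emph{Power law.} Maps with a nonconstant regular eigenfunction need a time at least $\ep^{-\beta}$, for some $\beta>0$.

Fannjiang, Nonnenmacher and Wo{\l}owski \cite{FNW2} asked whether this alternative can detect chaos in a quantum system. They proved the logarithmic law for quantized Anosov maps when Planck's constant is smaller than a power of $\ep$. They also showed that, for fixed Planck's constant, every quantized map relaxes slowly. The fast relaxation they found is thus inherited from the classical dynamics. It disappears in the quantum r\'egime, and it requires a hypothesis, uniform hyperbolicity, which is far from generic among canonical maps.

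Without noise, relaxation of \emph{all} initial states requires that all eigenstates be equidistributed. This property is called quantum unique ergodicity \cite{RS}. In the semiclassical limit it holds for parabolic maps \cite{MR} and fails for the cat map \cite{FNDB}. For many-body systems it is known as the strong eigenstate thermalization hypothesis \cite{Deu,Sre,KIH}. A generic periodically driven local system is expected to satisfy it, and so to heat up to infinite temperature from any initial state \cite{DR,LDM}.

In this paper we prove both kinds of relaxation for generic interactions, with Planck's constant fixed. We keep the framework of \cite{FNW2}, but our large parameter is the number $d$ of degrees of freedom, which we call \emph{sites}. The basic example is the \emph{shuffle map}
\begin{equation}\label{e:shuffle}
U=\Pi_\sigma\,u^{\otimes d/2}\qquad\text{on }(\IC^N)^{\otimes d}.
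\end{equation}
The \emph{gate} $u$ is a unitary on two sites, independent of $d$, and $\Pi_\sigma$ permutes the sites. The same $u$ and $\sigma$ are used at every step. A cyclic shift $\sigma$ gives the usual brickwork circuit on a ring, up to translations. We take a typical $\sigma$ instead, so that $U$ is a local dynamics on a typical graph of degree four.

Section~\ref{s:states} concerns the noiseless evolution. Theorem~\ref{t:states} shows, for $N\geq4$ and almost every $u$, that no state can be out of local equilibrium at more than $K_*$ instants in a time interval of length $\frac{\ln d}{4\ln N}$, where $K_*$ does not depend on $d$. The state may be arbitrarily entangled, and it may be chosen with full knowledge of $\sigma$. Since a state can always be prepared so as to leave equilibrium at a prescribed moment, one can bound the number of such instants but not their location. Unique ergodicity follows (Corollary~\ref{c:que}).

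The mechanism is a form of Boltzmann's molecular chaos. We regard the whole history of a site as a single quantum system. Averaging over $\sigma$ makes the histories entering a gate independent, and does the same for the histories leaving it. A generic gate, however, correlates every product state except the equilibrium one. Both independence properties can therefore hold only if the site is at equilibrium most of the time.

In Section~\ref{s:noise} we add noise, and treat a wider class of maps with several layers of unequal gates. Theorem~\ref{t:noise} gives the logarithmic law under the deterministic condition $\alpha+2\kappa<1$. Here $\alpha$ measures how much of a one-body observable can survive a single gate, and $\kappa$ is the density of cycles in small pieces of the graph. The condition holds for shuffle maps with almost any gate, however weak the interaction, and for brickwork circuits on random regular graphs of large enough degree (Corollary~\ref{c:noise}). The number of sites on which an observable acts plays the role that the wavenumber plays for an Anosov map. The main difficulty is to exclude interference between different histories of this support, and we do so with the maximum principle.

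We end this section with a comparison to earlier work. The closest results on thermalization concern Clifford dynamics, that is, quantized \emph{linear} maps. Large classes of initial states are known to thermalize under translation-invariant Clifford automata \cite{GUWZ,KR,FK}. Tsuji \cite{Tsu} proved strong eigenstate thermalization for Clifford circuits whose gates are specially chosen for each position and each system size. Correlations can be computed exactly for dual-unitary gates \cite{BKP} and their analogues on trees \cite{BPCP}. All these families of gates have measure zero. Eigenstate thermalization is also known for Wigner matrices \cite{CES}, which have no local structure. We know of no earlier proof for almost every fixed local interaction. On the other hand, the bounds of \cite{Tsu} are quantitative and hold at every site of a chain. Ours hold at most sites of a random graph, and we obtain no rate. Neither of our theorems applies to Euclidean lattices.

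The link between operator growth and sensitivity to noise is discussed in \cite{SY}. Mori \cite{Mori} argued that a chaotic Floquet system keeps a spectral gap when the noise is removed after the thermodynamic limit. This has been studied in ensembles of random circuits \cite{YS,JHG} and in doped Clifford circuits \cite{KKL}. Theorem~\ref{t:noise} proves it for individual circuits with generic gates. It also shows that every traceless observable spreads over a number of sites proportional to $d$ within a time of order $\ln d$. This is a form of fast scrambling \cite{SS}, which was studied on sparse graphs in \cite{BGL} and for shuffled Clifford circuits in \cite{HBWD}.

\section{Setup and notation}\label{s:setup}

\subsection{States and observables}
Fix $N\geq2$ and let $d$ be even. The quantization of $\IT^{2d}$ with $h=1/N$ and vanishing Bloch angles has the state space $\cH=(\IC^N)^{\otimes d}$, see \cite{FNW2}. The algebra $\cA$ of operators on $\cH$ carries the normalized trace $\tau$, the scalar product $\la A,B\ra=\tau(A^*B)$ and the associated norm $\|\cdot\|_{HS}$. We write $\cA^0$ for the traceless observables. The symbol $\|\cdot\|$ denotes an operator norm. For maps acting on observables, it is taken on $(\cA^0,\|\cdot\|_{HS})$.

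The quantum Fourier modes $W_{\bk}=W_{k_1}\otimes\dots\otimes W_{k_d}$, $k_x\in\IZ_N^2$, are unitary and form an orthonormal basis of $\cA$. The \emph{support} of $W_{\bk}$ is $\{x:k_x\neq0\}$. Let $P_S$ be the orthogonal projector on the span of the modes with support $S$. The \emph{size operator} and its cutoffs are
\[
\cS=\sum_S|S|\,P_S,\qquad \chi_m=\sum_{1\leq|S|\leq m}P_S .
\]

\subsection{Coupled maps}\label{s:maps}
The site $x\in\{1,\dots,d\}$ belongs to the pair $v(x)=\lceil x/2\rceil$. A \emph{gate} is an element of $U(N^2)$, acting on a pair. The unitary $\Pi_\sigma$ moves the content of the site $x$ to $\sigma(x)$. We consider the maps
\begin{equation}\label{e:general}
U=V\,U_D\cdots U_1,\qquad U_j=\Pi_{\sigma_j}\bigotimes_{v=1}^{d/2}u_{v,j}.
\end{equation}
The perturbation $V$ is the time-one propagator of a Hamiltonian $H(s)=\sum_Yh_Y(s)$, piecewise continuous in $s$, where $h_Y$ is Hermitian and acts on the set of sites $Y$. Its strength per site is
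\[
\|H\|_{\rm loc}=\sup_{s,x}\sum_{Y\ni x}e^{|Y|}\,\|h_Y(s)\|.
\]
These are quantized toral maps in the sense of \cite{FNW2}: $\Pi_\sigma$ quantizes a linear symplectomorphism, and at fixed $N$ every gate quantizes a Hamiltonian flow on $\IT^4$. The shuffle map \eqref{e:shuffle} has $D=1$, $V=1$ and equal gates. We set $\cU A=\ad(U)A=UAU^*$.

The \emph{wiring graph} $\Gamma$ has the vertices $(v,j)$, $j\in\IZ_D$. For each $(x,j)$ it has one edge, or \emph{wire}, from $(v(x),j)$ to $(v(\sigma_jx),j+1)$. It is $4$-regular, with loops and multiple edges allowed. Distances in $\Gamma$ ignore the orientation.

\subsection{Two conditions on the gates}

\begin{defin}
A unitary on a tensor product of finite-dimensional spaces is \emph{correlating} if the maximally mixed state is the only product density matrix which it maps to a product density matrix. A gate $u$ is \emph{completely correlating} if, for every $r\geq1$, the unitary $u^{\otimes r}$ is correlating on the two-fold product $(\IC^N)^{\otimes r}\otimes(\IC^N)^{\otimes r}$.
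\end{defin}

For the second condition, let $P$ be the orthogonal projector on the \emph{one-body} observables $A_1\otimes1+1\otimes A_2$ of a pair, with $A_1,A_2$ traceless. Put
\[
\alpha(u)=\|P\,\ad(u)\,P\|\in[0,1].
\]
The following proposition is proven in Appendix~\ref{a:generic}.

\begin{prop}\label{p:generic}
i) For $N\geq4$, the completely correlating gates form a $G_\delta$ set of full Haar measure.

ii) For $N\geq2$, the gates with $\alpha(u)<1$ form an open set of full Haar measure.
\end{prop}

\subsection{Noise and relaxation times}
The noise consists of independent symmetric random translations of the sites. It acts by $\cG W_{\bk}=\prod_x\gamma(k_x)\,W_{\bk}$, with $\gamma(0)=1$. We assume that
\begin{equation}\label{e:noise}
e^{-b\nu}\leq\gamma(k)\leq e^{-\nu}\quad(k\neq0),\qquad\text{so that}\qquad e^{-b\nu\cS}\leq\cG\leq e^{-\nu\cS}.
\end{equation}
Here $b\geq1$ is fixed and $0<\nu\leq1/2$ is the noise strength. Depolarizing noise has $b=1$. For fixed $N$ and small $\ep$, the Gaussian noise of width $\ep$ used in \cite[Section~3]{FNW2} satisfies \eqref{e:noise} with $\nu$ of order $e^{-1/(\ep N)^2}$. With $\cT=\cG\cU$, the noisy and coarse-grained relaxation times are
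\[
\tau_q=\min\{n\geq1:\|\cT^n\|<e^{-1}\},\qquad
\tilde\tau_q=\min\{n\geq1:\|\cG\,\cU^n\cG\|<e^{-1}\}.
\]
They do not change if $\cU$ is replaced by $\cU^{-1}$, which is the convention of \cite{FNW2}.

\section{Relaxation of individual states}\label{s:states}

In this section $U$ is the shuffle map \eqref{e:shuffle} and $\sigma$ is uniformly distributed. For a density matrix $\rho$ on $\cH$, let $\rho_{v,r}$ be its restriction to the sites of the ball $B(v,r)\subset\Gamma$. Let $\rho^{\rm eq}_{v,r}$ be the maximally mixed state of these sites. We measure the distance to local equilibrium by
\[
\cE_r(\rho)=\frac2d\sum_{v}\Tr\big[(\rho_{v,r}-\rho^{\rm eq}_{v,r})^2\big]\in[0,1].
\]
A ball has at most $Q=2\cdot3^r$ vertices. Hence, for any observables $A_v$ acting on $B(v,r)$ with $\|A_v\|\leq1$,
\[
\frac2d\sum_v\big|\Tr(\rho A_v)-\tau(A_v)\big|^2\leq N^{2Q}\,\cE_r(\rho).
\]

\begin{thm}\label{t:states}
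Let $u$ be completely correlating, $r\geq0$ and $\delta>0$. There exists $K_*=K_*(u,r,\delta)$ with the following property. Let $d$ be even and $T=\lfloor\frac{\ln d}{4\ln N}\rfloor$. Then, with probability at least $1-e^{-d}$, all density matrices $\rho$ on $\cH$ simultaneously satisfy
\[
\#\big\{0\leq t<T:\ \cE_r(U^t\rho\,U^{-t})\geq\delta\big\}\leq K_* .
\]
\end{thm}

Since $\rho$ is arbitrary, the same bound holds in every time interval of length $T$. Combining it with Proposition~\ref{p:generic} and the Borel--Cantelli lemma, we get:

\begin{cor}\label{c:que}
Let $N\geq4$. For almost every gate $u$, almost every sequence $(\sigma_d)$ of permutations and every $r$, the following holds.

i) (Unique ergodicity.) The maximum of $\cE_r(|\psi\ra\la\psi|)$ over all normalized eigenstates $\psi$ of $U$ tends to zero as $d\to\infty$.

ii) (Relaxation in a time independent of $d$.) For every $\delta>0$, all large $d$ and all $n\geq1$,
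\[
\max_\rho\ \frac1n\sum_{t=0}^{n-1}\cE_r(U^t\rho\,U^{-t})\leq\delta+K_*\Big(\frac1n+\frac1T\Big).
\]
\end{cor}

\begin{rem}
Some condition on $u$ is needed: the conclusion fails if $u$ leaves invariant a state $\rho_1\otimes\rho_1$ which is not maximally mixed. The case $N=4$ covers generic four-qubit gates. For $N=2,3$ no gate is correlating \cite{CDJYY}, and we leave these two cases open.
\end{rem}

\medskip
{\bf Proof of Theorem~\ref{t:states}.}

We first show that many copies of a correlating unitary can link two product vectors only through the equilibrium state. We then bound a generating function by its average over $\sigma$, in which only product vectors appear. The strategy is inspired by the first-moment entropy inequalities for classical processes on random regular graphs \cite{BS}.

\subsection{Product vectors}
The proof of the first lemma uses observables at infinity, as in the quantum de Finetti theorem \cite{Sto}.

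\begin{lem}\label{l:product}
Let $C$ be a correlating unitary on $\ff=\ff_1\otimes\dots\otimes\ff_p$, let $O$ be a traceless operator on $\ff$, and let $\vep>0$. There exists $K_0$ with the following property. Take any $K\geq1$, any finite-dimensional spaces $\fe_1,\dots,\fe_p$, any contraction $Y$ on $\bigotimes_l\fe_l$, and any unit vectors $\psi_l,\psi'_l\in\ff_l^{\otimes K}\otimes\fe_l$. Put $\Psi=\bigotimes_l\psi_l$ and $\Psi'=\bigotimes_l\psi_l'$, and let $O_i$ denote $O$ acting on the $i$-th copy of $\ff$. Then
\begin{equation}\label{e:overlap}
\big|\la\Psi',(C^{\otimes K}\otimes Y)\,O_i\,\Psi\ra\big|>\vep
\end{equation}
for at most $K_0$ indices $i$.
\end{lem}

\begin{proof}
Suppose not. The copies for which \eqref{e:overlap} fails can be absorbed into the spaces $\fe_l$. So for every $K$ there are data such that \eqref{e:overlap} holds for all $i\leq K$. Put $\Xi=(C^{\otimes K}\otimes1)^*\Psi'$, and for operators $A$ on $\ff^{\otimes K}$ define
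\[
\omega(A)=\la\Psi,A\Psi\ra,\qquad\omega'(A)=\la\Xi,A\,\Xi\ra,\qquad f(A)=\la\Xi,YA\Psi\ra .
\]
Since $Y$ commutes with such operators, $|f(B^*A)|^2\leq\omega'(B^*B)\,\omega(A^*A)$.

Along a subsequence $K\to\infty$, these functionals converge on all operators which act on finitely many copies of $\ff$. We keep the same names for the limits. The state $\omega$ is a product over $l$, the state $\omega'$ becomes one after conjugating each copy by $C$, and $|f(O_i)|\geq\vep$ for all $i$. Let $(\pi,\xi)$ and $(\pi',\xi')$ be the GNS representations and cyclic vectors of $\omega$ and $\omega'$. The inequality above gives a contraction $Z$ such that
\[
Z\pi(A)=\pi'(A)Z,\qquad f(A)=\la\xi',Z\pi(A)\xi\ra .
\]

Choose a subsequence $i\to\infty$ along which the weak limits $\Theta(B)=\lim\pi(B_i)$ and $\Theta'(B)=\lim\pi'(B_i)$ exist for all operators $B$ on $\ff$. Each $\Theta(B)$ commutes with the range of $\pi$ and lies in its weak closure. So $\Theta$ is a unital positive map with commutative range, and the spectral theorem gives
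\[
\Theta(B)=\int\Tr(\rho B)\,dE(\rho)
\]
for a projection-valued measure $E$ on the density matrices of $\ff$. Define $E'$ from $\Theta'$ in the same way. From $Z\Theta(B)=\Theta'(B)Z$ we get $ZE(\cdot)=E'(\cdot)Z$.

The representation $\pi$ is a tensor product over $l$, and tensor products of bounded weakly convergent sequences converge weakly. Hence $\Theta(B^1\otimes\dots\otimes B^p)=\prod_l\Theta(B^l)$ when $B^l$ acts on $\ff_l$. This means that $E$ is carried by the set $\mathcal P$ of product states. Likewise $E'$ is carried by $C^*\mathcal PC$. Therefore
\[
Z=E'(C^*\mathcal PC)\,Z\,E(\mathcal P)=Z\,E(\mathcal P\cap C^*\mathcal PC).
\]
The last intersection contains only the maximally mixed state. As $O$ is traceless, $Z\Theta(O)=0$. Thus $f(O_i)\to0$ along the subsequence, a contradiction.
\end{proof}

A \emph{tree circuit} is a circuit of two-site gates whose internal wires form a tree. With $s$ gates, it is a unitary from its $s+1$ free inputs to its $s+1$ free outputs.

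\begin{lem}\label{l:tree}
A tree circuit made of correlating gates is correlating.
\end{lem}

\begin{proof}
Suppose that it maps a product state to a product state, and consider one of its gates. The two input wires of this gate are produced by disjoint sets of gates, acting on disjoint sets of free inputs. The state entering the gate is therefore a product. The same argument for the inverse circuit shows that the state leaving the gate is a product. So the state entering each gate is maximally mixed. In particular, each free input is maximally mixed.
\end{proof}

\subsection{A generating function}
To make $\cE_r$ linear we use two copies of the system. Each site now carries $\fh=\IC^N\otimes\IC^N$, the gate is $\hat u=u^{\otimes2}$, and the map is $\hat U=U\otimes U$.

A \emph{cell} $c$ is a set of at most $Q$ pairs, together with $|c|-1$ compatible prescriptions $\sigma(x)=y$ whose wires form a tree on these pairs. A \emph{forest} $\sF$ is a family of disjoint cells. We write $\sF\subset\Gamma$ for the event that $\sigma$ obeys all its prescriptions. Let $X_c$ be the operator which exchanges the two copies of all sites of $c$, and put
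\[
O_c=\tfrac12\big(X_c-N^{-2|c|}\big),\qquad M_{\sF}=\sum_{c\in\sF}O_c .
\]
The operator $O_c$ is Hermitian and traceless, $\|O_c\|\leq1$, and
\begin{equation}\label{e:swap}
\Tr\big[(\rho\otimes\rho)\,O_c\big]=\tfrac12\Tr\big[(\rho_c-\rho_c^{\rm eq})^2\big].
\end{equation}

Call a set $I$ of $K$ integers in $[Q,T-Q]$ \emph{admissible} if its elements are at least $Q$ apart. For $z\in\IC$ let
\[
B(z)=\hat UJ_{T-1}\cdots\hat UJ_1\,\hat UJ_0,\qquad
J_t=\begin{cases}e^{zM_{\sF}/K},&t\in I,\\ 1,&t\notin I.\end{cases}
\]

\begin{prop}\label{p:average}
For every $\lambda>0$ there is $K=K(u,Q,\lambda)$ such that, for all $d$, all forests $\sF$, all admissible $I$ and all $|z|\leq\lambda$,
\[
\IE\big[\,\|B(z)\|^2\ \big|\ \sF\subset\Gamma\,\big]\leq(4\sqrt2\,N^2)^d .
\]
\end{prop}

The point is that the right-hand side does not depend on $\lambda$.

\begin{proof}
Let $W$ run over the $N^{4d}$ Fourier modes of the doubled system. We have
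\[
\|B\|^2\leq\Tr(B^*B)=N^{-2d}\sum_W|\Tr(BW)|^2 .
\]
It is thus enough to bound the conditional mean of each $|\Tr(B(z)W)|^2$ by $4^d\,2^{d/2}$.

\emph{Step 1: averaging over the permutation.} Treat each pair outside $\sF$ as a cell with $O_c=0$. The number $\Tr(B(z)W)$ is the contraction of a tensor network. It has a gate $\hat u$ at each $(v,t)$, $t\in\IZ_T$, and the output $x$ at time $t$ is joined to the input $\sigma(x)$ at time $t+1$. The factors of $W$ act on the inputs at time $0$; we absorb them into the gates $(v,0)$. At each time $t\in I$, the operator $e^{zO_c/K}$ acts on the inputs of the gates of $c$.

Multiply this network by its complex conjugate, and group together the $2T$ copies of each wire. A wire then carries the space
\[
\fk=\fh^{\otimes T}\otimes\bar\fh^{\otimes T},\qquad\dim\fk=N^{4T}\leq d .
\]
Contracting the prescribed wires of a cell $c$ gives an operator $\sB_c(z)$ on $\fk^{\otimes p}$, $p=|c|+1$, from its free inputs to its free outputs. Given $\sF\subset\Gamma$, the remaining $n\leq d$ wires form a uniformly distributed bijection $\sigma'$ from all free outputs to all free inputs. Numbering both cell by cell, we get
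\[
|\Tr(B(z)W)|^2=\Tr_{\fk^{\otimes n}}\Big(\Pi_{\sigma'}\bigotimes_c\sB_c(z)\Big).
\]
The mean of $\Pi_{\sigma'}$ is the projector on the symmetric subspace. By Schur's lemma (see \cite{Har}) it equals
\[
\binom{n+\dim\fk-1}{n}\int\big(|\phi\ra\la\phi|\big)^{\otimes n}\,d\phi ,
\]
where $d\phi$ is the uniform probability on the unit sphere of $\fk$. The binomial coefficient is at most $4^d$, and there are at most $d/2$ cells. It remains to prove that, for $K$ large,
\begin{equation}\label{e:cell}
|\la\Psi',\sB_c(z)\Psi\ra|\leq2\qquad\text{for all product unit vectors }\Psi,\Psi'\in\fk^{\otimes p}.
\end{equation}

\emph{Step 2: structure of a cell.} Since $c$ is a tree, there is a height function $\eta:c\to\{0,\dots,Q-1\}$ which increases by one along each prescribed wire. The gates $(v,t)$, $v\in c$, split into the \emph{sheets} $\{(v,\theta+\eta(v)):v\in c\}$, $\theta\in\IZ_T$, and every prescribed wire stays within a sheet. Each sheet is a copy of the tree circuit $C$ with gates $\hat u$ defined by $c$, except that $W$ modifies some of the sheets $\theta\in(T-Q,T]$. We order the factors $\fh$ of each free input and output by sheets. This is a unitary operation on each $\fk$ separately, so it does not affect \eqref{e:cell}.

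Write $C=C_{\geq j}C_{<j}$, where $C_{<j}$ consists of the gates of height less than $j$. After $C_{<j}$ has acted, the inputs of all gates of height $j$ are present as tensor factors. The insertion at time $t$ acts on exactly these factors in the sheet $t-j$, for $0\leq j<Q$. The block of sheets $(t-Q,t]$ thus contributes
\[
\Big(\bigotimes_jC_{\geq j}\Big)\big(e^{zO_c/K}\otimes1\big)\Big(\bigotimes_jC_{<j}\Big)=C^{\otimes Q}e^{zO/K},
\]
where $O$ is unitarily conjugate to $O_c\otimes1$, hence traceless with $\|O\|\leq1$.

As $I$ is admissible, these $K$ blocks are disjoint and are not modified by $W$. Adding the $K$ conjugate blocks, we find
\[
\sB_c(z)=\sB_c(0)\prod_{i=1}^{2K}e^{z_iO_i/K}.
\]
Here $(z_i,O_i)$ is $(z,O)$ or $(\bar z,\bar O)$, acting on the $i$-th block. The operator $\sB_c(0)$ is the tensor product of $C^{\otimes Q}$ or $\bar C^{\otimes Q}$ on each block, and of a unitary on the other sheets. Now $C^{\otimes Q}$ is a tree circuit with gates $u^{\otimes2Q}$. It is correlating by Lemma~\ref{l:tree}, and so is its conjugate.

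\emph{Step 3: proof of \eqref{e:cell}.} Fix $\vep>0$. Only finitely many couples $(C,O)$ occur, so Lemma~\ref{l:product} gives one constant $K_0$ for all of them and their conjugates. For $\Lambda\subset\{1,\dots,2K\}$ put
\[
a_\Lambda=\Big\la\Psi',\sB_c(0)\prod_{i\in\Lambda}O_i\,\Psi\Big\ra,\qquad|a_\Lambda|\leq1 .
\]
Fix $\Lambda$ and apply the lemma to the direct blocks outside $\Lambda$, with everything else placed in $Y$. Then do the same for the conjugate blocks. This gives
\[
\sum_{i\notin\Lambda}|a_{\Lambda\cup\{i\}}|\leq2K\vep+2K_0 .
\]
Replacing each $e^{z_iO_i/K}$ by $1+z_iO_i/K$ changes $\sB_c(z)$ by at most $2\lambda^2e^{2\lambda}/K$ in norm. We expand the resulting product and use $\sum_\Lambda(\lambda/K)^{|\Lambda|}\leq e^{2\lambda}$:
\[
|\la\Psi',\sB_c(z)\Psi\ra|\leq1+2\lambda e^{2\lambda}\Big(\vep+\frac{K_0}{K}\Big)+\frac{2\lambda^2e^{2\lambda}}{K}.
\]
This is at most $2$ if we first take $\vep$ small, and then $K$ large.
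\end{proof}

\medskip
{\bf End of the proof of Theorem~\ref{t:states}.}

Choose $\lambda>4Q^2\ln(100N^2)/\delta$, take $K$ from Proposition~\ref{p:average}, and set
\[
\beta(\sF,I)=\frac1\pi\int_{-\pi/2}^{\pi/2}\|B(\lambda e^{i\vartheta})\|^2\,d\vartheta .
\]
A forest contained in $\Gamma$ is determined by a set of vertices and a set of wires, so $\sum_{\sF}\IP(\sF\subset\Gamma)\leq2^{3d/2}$. There are at most $2^T\leq2^d$ admissible sets. Hence
\[
\IE\sum_{\sF\subset\Gamma}\sum_I\beta(\sF,I)\leq(32N^2)^d .
\]
By Markov's inequality, with probability at least $1-e^{-d}$,
\begin{equation}\label{e:event}
1+\beta(\sF,I)\leq(100N^2)^d\qquad\text{for all $\sF\subset\Gamma$ and all admissible }I.
\end{equation}

Assume \eqref{e:event}. We pass from the product $B(z)$ to a sum by complex interpolation, in the spirit of \cite{SBT}. The function $\varphi(z)=\ln^+\|B(z)\|$ is subharmonic. It vanishes on $i\IR$, where $B(z)$ is unitary. Let $\tilde\varphi$ be the harmonic function in the disk $|z|<\lambda$ which equals $\varphi$ on the right half-circle and is odd in $\operatorname{Re}z$. Then $\varphi\leq\tilde\varphi$ in the right half-disk, and $\tilde\varphi(0)=0$. For any unit vector $\psi$ of the doubled system, the Poisson formula and Jensen's inequality give
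\begin{align*}
\frac1K\sum_{t\in I}\la\hat U^t\psi,M_{\sF}\,\hat U^t\psi\ra
&=\frac{d}{dx}\ln\|B(x)\psi\|\Big|_{x=0}\leq\partial_x\tilde\varphi(0)\\
&=\frac{2}{\pi\lambda}\int_{-\pi/2}^{\pi/2}\varphi(\lambda e^{i\vartheta})\cos\vartheta\,d\vartheta
\leq\frac{\ln(1+\beta(\sF,I))}{\lambda}.
\end{align*}
By convexity the same bound holds for mixed states, in particular for $\rho\otimes\rho$.

Each ball $B(v,r)$ meets fewer than $Q^2$ others, so the balls can be sorted into $Q^2$ families of disjoint ones. Choosing a spanning tree in each ball turns each family into a forest contained in $\Gamma$. Summing over these forests and using \eqref{e:swap}, we obtain for every $\rho$ and every admissible $I$
\[
\frac1K\sum_{t\in I}\cE_r(U^t\rho\,U^{-t})\leq\frac{4Q^2\ln(100N^2)}{\lambda}<\delta .
\]
So the times at which $\cE_r\geq\delta$ contain no admissible set. Each residue class modulo $Q$ then has fewer than $K$ of them in $[Q,T-Q]$. The theorem follows with $K_*=Q(K+2)$.\qed

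\section{Relaxation times in the thermodynamic limit}\label{s:noise}

We now consider the general maps \eqref{e:general}, for any $N\geq2$. For $\kappa\geq0$, we call the wiring graph \emph{$(\kappa,R)$-sparse} if every set $X$ of at most $R$ vertices spans at most $(1+\kappa)|X|$ wires.

\begin{thm}\label{t:noise}
Let $\Gamma$ be $(\kappa,R)$-sparse and let all gates satisfy $\alpha(u_{v,j})\leq\alpha$. Assume that
\[
\Delta:=1-\alpha-2\kappa>0,\qquad\|H\|_{\rm loc}\leq\Delta^2/32 .
\]
Then there are $c,C>0$, depending only on $\Delta$, $D$ and $b$, such that:

I) For all integers $1\leq m\leq cR$ and $n\geq1$,
\[
\|(\chi_m\,\cU)^n\chi_m\|\leq Cm^{3/2}e^{-cn},\qquad
\|\chi_m\,\cU^n\chi_m\|\leq Cm^{3/2}e^{-cn}+C^n\sqrt{m/R}.
\]

II) If $\nu R\geq C$, then
\[
c\ln(\nu^{-1})\leq\tau_q\leq C\ln(\nu^{-1}).
\]
If $R\geq\nu^{-C}$, the same bounds hold for $\tilde\tau_q$.

III) If $\nu R\geq C\ln(\nu^{-1})$, the spectral radius of $\cT$ on $\cA^0$ is at most $e^{-c}$.
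\end{thm}

The first bound in \emph{I)} says that an observable cannot keep a size at most $m$ for much longer than $\ln m$. The second gives exponential decay of correlations up to a time of order $\ln R$, which replaces the Ehrenfest time. The constants depend neither on $N$ nor on $d$.

Let $G$ be a union of $D$ perfect matchings of the sites. A \emph{brickwork circuit} on $G$ applies a gate on each edge, one matching after the other. After relabelling the sites, it has the form \eqref{e:general}. In Appendix~\ref{a:sparse} we check that random wirings are sparse with $R$ proportional to $d$, which gives:

\begin{cor}\label{c:noise}
Consider one of the following two families.

i) The maps \eqref{e:general} with $D=1$, a uniformly distributed permutation, and a fixed bound $\alpha<1$.

ii) The brickwork circuits on a union of $D\geq4$ independent uniformly distributed perfect matchings, with a fixed bound $\alpha<\frac{D-3}{D-1}$.

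There are $\Delta,\theta>0$ such that, with probability tending to one as $d\to\infty$, Theorem~\ref{t:noise} applies with $R=\theta d$ to all gates with $\alpha(u_{v,j})\leq\alpha$ and all $H$ with $\|H\|_{\rm loc}\leq\Delta^2/32$.
\end{cor}

By Proposition~\ref{p:generic}, almost every gate is covered by \emph{i)}, and by \emph{ii)} for $D$ large enough.

\begin{rem}
One always has $\tau_q\geq(b\nu d)^{-1}$, so the condition that $\nu d$ be large is optimal up to a logarithm. For the Gaussian noise at fixed $N$ and $d$, \cite[Proposition~4]{FNW2} gives $\tau_q\geq c\,e^{1/(\ep N)^2}$. In the setting of the corollary, $\tau_q$ drops to the order $(\ep N)^{-2}$ once $d\geq Ce^{1/(\ep N)^2}$.

The condition on the gates cannot be dropped. If $u$ commutes with $A\otimes1+1\otimes A$ for some traceless $A\neq0$, the shuffle map conserves $\sum_xA_x$, and $\tau_q\geq c/\nu$ for every $\sigma$.
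\end{rem}

\medskip
{\bf Proof of Theorem~\ref{t:noise}.}

Consider the support of an observable in space-time. The gates force it to use, on average, nearly $3-\alpha$ of the four wires at each gate it touches. Sparseness allows only $2+2\kappa$. We turn this conflict into a norm estimate on short time windows, and then glue the windows together. Fix
\[
a=\frac\Delta2,\qquad a'=\frac{a\Delta}{8},\qquad\eta=1-\alpha-\frac\Delta4,\qquad
L=\Big\lceil\frac{32}\Delta\Big\rceil+1,\qquad M=\Big\lfloor\frac RL\Big\rfloor .
\]
We count time in layers. Let $\cL_t=\ad(U_{t})$, with indices taken modulo $D$. Put $\cM_t=\ad(V)\cL_t$ if $D$ divides $t$, and $\cM_t=\cL_t$ otherwise. A \emph{filter} is a contraction $F$ on $\cA^0$ which commutes with all $P_S$ and satisfies $F=F\chi_M$.

\subsection{Estimates for one step}
A layer preserves the set of pairs met by the support:
\begin{equation}\label{e:selection}
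P_{S'}\cL_tP_S=0\qquad\text{unless}\qquad v(\sigma_t^{-1}S')=v(S).
\end{equation}
Let $\cN=\sum_S|v(S)|\,P_S$ count these pairs.

\begin{lem}\label{l:layer}
For every $t$, $\ \|e^{-a\cS}\cL_t\,e^{-a\cS}e^{a(2+\eta)\cN}\|\leq1$.
\end{lem}

\begin{proof}
Up to the permutation, this operator is a tensor product over the pairs, and each factor fixes the identity and preserves tracelessness. On the traceless observables of a pair, $\cN=1$ and $e^{-a\cS}=y(y+(1-y)P)$, where $y=e^{-a}$. The projector $P'=\ad(u)^*P\ad(u)$ satisfies $\|P'P\|\leq\alpha$, hence $\|P+P'\|\leq1+\alpha$. Therefore
\begin{align*}
\big\|(y+(1-y)P')(y+(1-y)P)\big\|&\leq y^2+y(1-y)(1+\alpha)+(1-y)^2\alpha\\
&=1-(1-\alpha)(1-y).
\end{align*}
Since $(1-\alpha)(1-y)\geq(1-\alpha)a(1-a/2)\geq a\eta$, this is at most $e^{-a\eta}$.
\end{proof}

The corresponding facts on the perturbation are proven in Appendix~\ref{a:perturbation}.

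\begin{lem}\label{l:perturbation}
There is an entire function $\cV(\zeta)=\sum_{j\geq0}\zeta^j\cV^{(j)}$ with $\cV(1)=\ad(V)$, such that
\[
P_{S'}\cV^{(j)}P_S=0\ \text{ if }\ |S\triangle S'|>j,\qquad
\|\cV(\zeta)e^{-a'\cS}\|\leq1\ \text{ if }\ |\zeta|\leq e^a .
\]
Moreover, $\la\cU A,\cS\,\cU A\ra\leq\Lambda\la A,\cS A\ra$ for all $A$, with $\Lambda=2^De$.
\end{lem}

\subsection{Short time windows}

\begin{prop}\label{p:window}
For $1\leq\ell\leq L$ and any filters $F_0,\dots,F_\ell$,
\[
\big\|F_\ell e^{x_\ell\cS}\cM_\ell\cdots F_1e^{x_1\cS}\cM_1F_0e^{x_0\cS}\big\|\leq1,
\]
where $x_0=x_\ell=-a$ and $x_t=a\Delta/4$ for $0<t<\ell$. The same holds for any $\ell$ consecutive steps.
\end{prop}

\begin{proof}
A \emph{history} $\omega$ consists of supports $S_0,S_1',S_1,\dots,S'_\ell,S_\ell$ and integers $j_1,\dots,j_\ell\geq0$. Its amplitude is the time-ordered product
\[
Z_\omega=\prod_{t=\ell}^{1}\big(F_tP_{S_t}\cV^{(j_t)}P_{S'_t}\cL_t\big)\;F_0P_{S_0},
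\]
where $\cV(\zeta)$ is replaced by $1$ in the unperturbed steps. Put $w_t=|S_t|$, $w'_t=|S'_t|$, $g_t=|v(S_{t-1})|$, and
\[
E_0=\sum_{t=0}^\ell x_tw_t,\qquad
E_1=\sum_{t=1}^\ell\big(a(2+\eta)g_t-aw_{t-1}-(a+a')w'_t+aj_t\big).
\]
The operator to be bounded is $\sum_\omega e^{E_0}Z_\omega$.

We claim that $E_1\geq E_0$ whenever $Z_\omega\neq0$. Let $X_t=v(S_{t-1})\times\{t\bmod D\}$, and let $\mu(p)$ be the number of $t\in[1,\ell]$ for which the vertex $p$ of $\Gamma$ lies in $X_t$. Because of the filters, $\sum_p\mu(p)=\sum_tg_t\leq LM\leq R$. By \eqref{e:selection}, for $1\leq t<\ell$ each site of $S'_t\cap S_t$ gives a wire from $X_t$ to $X_{t+1}$. A wire from $p$ to $p'$ arises in this way at most $\min(\mu(p),\mu(p'))$ times. Applying sparseness to each set $\{\mu\geq i\}$ and summing over $i\geq1$, we get
\[
\sum_{t=1}^{\ell-1}|S'_t\cap S_t|\leq(1+\kappa)\sum_{t=1}^\ell g_t .
\]
We also have $w'_t+w_t\leq2|S'_t\cap S_t|+j_t$, $\ w'_\ell\leq w_\ell+j_\ell$, and $w_{t-1},w'_t\leq2g_t$. Since $a(\eta-2\kappa)-2a'=a\Delta/2$, it follows that
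\[
E_1\geq\frac{a\Delta}{2}\sum_{t=1}^\ell g_t-a(w_0+w_\ell)\geq E_0,
\]
as claimed.

As a result, the function
\[
\Phi(z)=\sum_\omega e^{E_1-z(E_1-E_0)}Z_\omega
\]
is bounded and continuous for $\operatorname{Re}z\geq0$, and analytic inside. The sum converges absolutely because $\cV(\zeta)$ is entire.

The difference $E_1-E_0$ is a real linear combination of the $w_t$, $w'_t$, $g_t$ and $j_t$. For imaginary $z$ we can therefore resum $\Phi(z)$ into a product. Its factors are the filters, the contractions of Lemma~\ref{l:layer}, the contractions $\cV(\zeta)e^{-a'\cS}$ with $|\zeta|=e^a$, and unitaries of the form $e^{is\cS}$ or $e^{is\cN}$. So $\|\Phi\|\leq1$ on $i\IR$, and the Phragm\'en--Lindel\"of principle gives $\|\Phi(1)\|\leq1$.
\end{proof}

\subsection{Long times}

\begin{prop}\label{p:long}
For $1\leq m\leq M$, $n\geq1$ and any filters $F_t$,
\[
\|\chi_m\cM_nF_{n-1}\cdots F_1\cM_1\chi_m\|\leq e^2\,m^{3/2}\,e^{-an/L}.
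\]
\end{prop}

\begin{proof}
Call a real vector $(x_t)$, indexed by a time interval, \emph{good} if the inequality of Proposition~\ref{p:window} holds on that interval with these exponents, for all filters. The zero vector is good. Good vectors form a convex set, by the three lines theorem, because $Fe^{is\cS}$ is a filter whenever $F$ is. Good vectors on two adjacent intervals can be concatenated, adding their entries at the common endpoint.

For $-L<s<n$, let $\xi^s$ be the good vector given by Proposition~\ref{p:window} on $[s,s+L]\cap[0,n]$. Put
\[
p_s=\min\big(1,\ m^{-1}2^{\min(s,n-s)/L}\big).
\]
Each $p_s\xi^s$ is good. So is their sum over any residue class of $s$ modulo $L$, and hence so is the average $x=\frac1L\sum_sp_s\xi^s$.

We have $p_{s'}\leq2p_s$ when $|s-s'|\leq L$, and $\frac\Delta4(L-1)\geq8$. Thus, for $0<t<n$,
\[
x_t=\frac aL\Big(\frac\Delta4\sum_{j=1}^{L-1}p_{t-j}-p_t-p_{t-L}\Big)\geq\frac aL\,p_t .
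\]
At the ends, $-a/m\leq x_0\leq0$ and $-2a/m\leq x_n\leq0$. We use the goodness of $x$ with the filters $F_te^{-x_t(\cS-1)}$ for $0<t<n$, and $\chi_me^{-x_t(\cS-m)}$ for $t=0,n$. The norm in the statement is then at most $\exp(3a-\frac aL\sum_{0<t<n}p_t)$. Finally, $p_t=1$ for at least $n-1-2L\log_2m$ of these times, and $a\leq1/2$.
\end{proof}

\medskip
{\bf End of the proof of Theorem~\ref{t:noise}.}

Let $M_0=\lfloor2^{-D}M\rfloor$. For $c$ small, $1\leq m\leq cR$ implies $M_0\geq cR\geq m$. A layer $\cL_t$ at most doubles the size. After a factor $\chi_{M_0}$ we may thus insert $\chi_M$ between the $D$ layers of $\cU$ without changing the product. Proposition~\ref{p:long} gives
\begin{equation}\label{e:killed}
\|\chi_m\,\cU F_{n-1}\cdots F_1\,\cU\chi_m\|\leq Cm^{3/2}e^{-cn}\qquad\text{for all filters }F_t=F_t\chi_{M_0}.
\end{equation}
The choice $F_t=\chi_m$ is the first bound in \emph{I)}.

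To remove the cutoffs, let $\mathcal R$ be a contraction and $\chi$ an orthogonal projector. The difference $A'_t=\mathcal R^tA-(\chi\mathcal R)^tA$ is the orthogonal sum of $\chi\mathcal RA'_{t-1}$ and $(1-\chi)\mathcal R^tA$. Hence
\begin{equation}\label{e:duhamel}
\|\mathcal R^nA-(\chi\mathcal R)^nA\|_{HS}^2\leq\sum_{t=1}^n\|(1-\chi)\mathcal R^tA\|_{HS}^2 .
\end{equation}
Take $\mathcal R=\cU$, $\chi=\chi_{M_0}$ and a normalized $A=\chi_mA$. By Lemma~\ref{l:perturbation} the right-hand side is at most $2\Lambda^nm/M_0$. Together with \eqref{e:killed}, this proves the second bound in \emph{I)}.

Next take $\mathcal R=\cT$, $\chi=\chi_m$ and any normalized $A\in\cA^0$. By \eqref{e:noise},
\[
\|\cT^{t-1}A\|_{HS}^2=\|\cG^{-1}\cT^tA\|_{HS}^2\geq\|\cT^tA\|_{HS}^2+(e^{2\nu m}-1)\|(1-\chi_m)\cT^tA\|_{HS}^2 .
\]
Suppose that $y=\|\cT^nA\|_{HS}-\|(\chi_m\cT)^nA\|_{HS}$ is positive. Summing over $t$ and using \eqref{e:duhamel}, we find
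\[
(e^{2\nu m}-1)y^2\leq1-\|\cT^nA\|_{HS}^2\leq1-y^2,
\]
that is, $y\leq e^{-\nu m}$. Since $\chi_m\cG$ is a filter, \eqref{e:killed} now yields
\begin{equation}\label{e:main}
\|\cT^n\|\leq Cm^{3/2}e^{-cn}+e^{-\nu m}.
\end{equation}

The choice $m=\lceil3/\nu\rceil$ gives the upper bound on $\tau_q$. With the same $m$, the upper bound on $\tilde\tau_q$ follows from \emph{I)} and
\[
\|\cG\,\cU^n\cG\|\leq\|\chi_m\,\cU^n\chi_m\|+2e^{-\nu m}.
\]
With $m=\lceil2\nu^{-1}\ln(\nu^{-1})\rceil$, \eqref{e:main} gives $\|\cT^n\|\leq2\nu^2\leq\nu$ for some $n\leq C\ln(\nu^{-1})$. This proves \emph{III)}.

For the lower bounds, let $A$ be a normalized observable of size one. Since $(1-\cG)^2\leq b\nu\cS$, we have $\|(1-\cG)\,\cU^tA\|_{HS}^2\leq b\nu\Lambda^t$. By telescoping, both $\cT^nA$ and $\cG\,\cU^n\cG A$ lie within $C\sqrt{\nu\Lambda^n}$ of the unit vector $\cU^nA$. This completes the proof of \emph{II)}.\qed

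\appendix

\section{Generic gates}\label{a:generic}

Let $(e_i)$ be a basis of the traceless Hermitian $N\times N$ matrices with $\tau(e_ie_j)=\delta_{ij}$.

\subsection{Proof of Proposition~\ref{p:generic} i)}
Let $Z_r$ be the set of $g\in GL(N^2,\IC)$ for which there are nonzero subspaces $V_1,\dots,V_4$ of $(\IC^N)^{\otimes r}$, not all equal to the whole space, with
\[
g^{\otimes r}(V_1\otimes V_2)=V_3\otimes V_4 .
\]
Grassmannians are complete varieties, so $Z_r$ is Zariski closed. A gate $u$ lies in $Z_r$ exactly when $u^{\otimes r}$ is not correlating: one passes from subspaces to their normalized projectors, and from density matrices to their top eigenspaces. The group $U(N^2)$ is connected and Zariski dense, so a proper Zariski closed set meets it in a closed null set. It is therefore enough to show that each $Z_r$ is proper.

\emph{The case $r=1$.} We count dimensions, as was done for pure states in \cite{CDJYY}. Let $n_l=\dim V_l$ and $n=n_1n_2=n_3n_4<N^2$. For given subspaces, the relation defines a set of codimension $n(N^2-n)$ in $GL(N^2,\IC)$. The subspace $V_l$ depends on $m_l=n_l(N-n_l)$ parameters. For $N\geq4$,
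\[
n(N^2-n)=m_1\,\frac{n_2(N+n_2)}2+m_2\,\frac{n_1(N+n_1)}2>2(m_1+m_2),
\]
and the same holds with $m_3,m_4$. The codimension thus exceeds $m_1+\dots+m_4$, and $Z_1$ is proper.

\emph{The case $r\geq2$.} Suppose that $Z_r$ is the whole group. Choose gates outside $Z_1$ of the form
\[
u_\vep=1+{\rm i}\vep\sum_ie_i\otimes e_i+O(\vep^2),\qquad\vep\to0 .
\]
There are nonzero orthogonal projectors $P_l$, depending on $\vep$, such that $u_\vep^{\otimes r}$ maps $P_1\otimes P_2\neq1$ to $P_3\otimes P_4$. Trace out all copies but one in this relation. Since $u_\vep\notin Z_1$, the partial traces of $P_1$ and $P_2$ on any single copy are scalar.

Let $e_{i,t}$ denote $e_i$ acting on the $t$-th copy, and let $\fg\cong\mathfrak{sl}_N^{\oplus r}$ be the complex span of the $e_{i,t}$. We have shown that
\begin{equation}\label{e:marginal}
\Tr(P_1A)=\Tr(P_2A)=0\qquad\text{for all }A\in\fg .
\end{equation}

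From $P_3\otimes P_4=P_1\otimes P_2+O(\vep)$ we get $(\rk P_4)P_3=(\rk P_2)P_1+O(\vep)$. Comparing norms, the two ranks are equal for small $\vep$, so $P_3=P_1+O(\vep)$. Similarly $P_4=P_2+O(\vep)$. Pass to a subsequence along which $P_1$, $P_2$, $(P_3-P_1)/\vep$ and $(P_4-P_2)/\vep$ converge. The limiting projectors satisfy \eqref{e:marginal}, and the terms of first order give
\[
\Big[\sum_{i,t}e_{i,t}\otimes e_{i,t},\ P_1\otimes P_2\Big]=X\otimes P_2+P_1\otimes Y
\]
for some $X,Y$. By symmetry we may assume that $P_1\neq1$. Multiplying the first factor by $P_1^\perp=1-P_1$ on the left and by $P_1$ on the right, we obtain
\begin{equation}\label{e:first-order}
\sum_{i,t}P_1^\perp e_{i,t}P_1\otimes e_{i,t}P_2=P_1^\perp XP_1\otimes P_2 .
\end{equation}

Let $\fs=\{A\in\fg:P_1^\perp AP_1=0\}$. This is a Lie subalgebra, and $\fs\neq\fg$ because $\fg$ acts irreducibly. It is stable under adjoints, since \eqref{e:marginal} gives
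\[
0=\tau\big(P_1[A^*,A]\big)=\|P_1^\perp AP_1\|_{HS}^2-\|P_1^\perp A^*P_1\|_{HS}^2 .
\]
Its annihilator $\fp\subset\fg$ for the form $\tau(AB)$ therefore satisfies $\fp\neq0$, $\fg=\fs\oplus\fp$ and $[\fs,\fp]\subset\fp$. So the Lie algebra generated by $\fp$ is a nonzero ideal of $\fg$, and it contains one of the summands $\mathfrak{sl}_N$.

For $B\in\fp$, there is a linear form which sends $P_1^\perp AP_1$ to $\tau(BA)$ for all $A\in\fg$. Applying it to the first factor of \eqref{e:first-order} shows that $BP_2$ is a multiple of $P_2$. By \eqref{e:marginal}, $BP_2=0$. The whole ideal then annihilates $P_2$. But the elements of a summand $\mathfrak{sl}_N$ have no common kernel, so $P_2=0$, a contradiction.\qed

\subsection{Proof of Proposition~\ref{p:generic} ii)}
The set $\{\alpha=1\}$ is the zero set of the real-analytic function $\det\big(1-P\ad(u)^*P\ad(u)P\big)$. It suffices to find one gate outside it. Let $h=\sum_ic_i\,e_i\otimes e_i$ with distinct $c_i>0$, and suppose that $\alpha(e^{{\rm i}\vep h})=1$ for all small $\vep$. Each of these gates maps some normalized one-body observable to a one-body observable. Letting $\vep\to0$, we find a nonzero one-body $A=A_1\otimes1+1\otimes A_2$ such that $[A,h]$ is one-body.

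This commutator has no one-body component, so it vanishes. Let $(a_{ij})$ and $(b_{ij})$ be the antisymmetric matrices of $[A_1,\cdot]$ and $[A_2,\cdot]$ in the basis $(e_i)$. Then $c_ja_{ij}=c_ib_{ij}$, and exchanging the indices gives $c_ia_{ij}=c_jb_{ij}$. Both matrices vanish, so $A=0$, a contradiction.\qed

\section{Auxiliary estimates}

\subsection{Proof of Corollary~\ref{c:noise}}\label{a:sparse}
Both cases follow from the standard first-moment bound.

\emph{i)} Fix $0<\kappa<(1-\alpha)/2$. A given set of $s$ vertices spans at least $j$ wires with probability at most $\binom{2s}{j}(2s/d)^j$. So $\Gamma$ fails to be $(\kappa,\theta d)$-sparse with probability at most
\[
\sum_{1\leq s\leq\theta d}\binom{d/2}{s}4^s\Big(\frac{2s}d\Big)^{(1+\kappa)s}\leq\sum_{1\leq s\leq\theta d}\Big(4e\Big(\frac{2s}{d}\Big)^{\kappa}\Big)^s .
\]
For small $\theta$, this tends to zero as $d\to\infty$.

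\emph{ii)} Fix $\delta>0$. A given set of $y\leq d/2$ sites spans at least $j$ edges of $G$ with probability at most $\binom{Dy}{j}(2y/d)^j$. As above, for small $\theta$ and with probability tending to one, every set of $y\leq2\theta d$ sites spans at most $(1+\delta)y$ edges.

The vertices of $\Gamma$ are the edges of $G$, and each site contributes a cycle of $D$ wires through its $D$ edges. Take a set $X$ of $s\leq\theta d$ edges of $G$. They touch $y\geq(1-\delta)s$ sites. A site touched by $k\geq1$ of them contributes at most $k-1$ wires inside $X$ if $k<D$, and $D$ wires if $k=D$. In both cases this is at most $\frac{D}{D-1}(k-1)$. So $X$ spans at most
\[
\frac D{D-1}(2s-y)\leq\frac{D}{D-1}(1+\delta)s
\]
wires. We can thus take $\kappa$ arbitrarily close to $\frac1{D-1}$, which makes $\Delta>0$.\qed

\subsection{Proof of Lemma~\ref{l:perturbation}}\label{a:perturbation}
Let $\cK_Y=-{\rm i}[h_Y(s),\cdot\,]$, and let $\cV(\zeta)$ be the time-one propagator of
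\[
\dot A=\sum_Y\zeta^{|Y|}\cK_YA .
\]
The map $\cK_Y$ changes supports only inside $Y$, so the Dyson series gives the support property of $\cV^{(j)}$.

Let $\cS_Y=\sum_S|S\cap Y|P_S$, and let $Q_Y\leq\cS_Y$ be the projector on the supports which meet $Y$. The map $\cK_Y$ is skew-adjoint and commutes with $\cS-\cS_Y$. It satisfies $\cK_Y=Q_Y\cK_YQ_Y$ and $\|\cK_Y\|\leq2\|h_Y\|$. Put $B(s)=e^{a'(1-s)\cS}A(s)$ for $0\leq s\leq1$. For $|\zeta|\leq e^a$,
\[
\frac12\frac{d}{ds}\|B\|_{HS}^2\leq-a'\la B,\cS B\ra+\sum_Y2e^{(a+a')|Y|}\|h_Y\|\,\la B,\cS_YB\ra\leq0,
\]
because $a+a'\leq1$ and $2\|H\|_{\rm loc}\leq a'$. Thus $\|A(1)\|_{HS}\leq\|e^{a'\cS}A(0)\|_{HS}$, which is the norm bound.

For $\zeta=1$, we use $\|[\cS_Y,\cK_Y]\|\leq2|Y|\,\|h_Y\|$ to get
\[
\frac d{ds}\la A,\cS A\ra=\sum_Y\la A,[\cS_Y,\cK_Y]A\ra\leq2\|H\|_{\rm loc}\la A,\cS A\ra .
\]
So $\ad(V)$ multiplies the mean size by at most $e$. By \eqref{e:selection}, each layer satisfies $\cL_t^*\cS\cL_t\leq2\cN\leq2\cS$, and the last assertion follows.\qed

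\end{document}
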